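\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PR}{\mathbb P}
\newcommand{\C}{\mathcal C}
\newcommand{\B}{\mathcal B}
\newcommand{\Er}{\mathcal E}
\newcommand{\Ch}{\mathsf T}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\lb}{\bar\lambda}

\title{Minimax Separation Rates for Testing Any\\ Symmetric or Spectral Convex Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vector or a symmetric matrix is observed in Gaussian noise of variance $1/n$. One tests whether it lies in a closed convex set $\C$ or at Euclidean distance at least $\rho$ from it. Blanchard, Carpentier and Gutzeit asked for a geometric notion that describes the smallest testable $\rho$. We give one for every $\C$ that is invariant under permutations of the coordinates or, for matrices, under orthogonal conjugation. Up to a factor polylogarithmic in the dimension on the sample size, the rate is the largest distance from $\C$ that three elementary deterministic moves can reach. Equivalently, Le Cam's bound for a single pair of orbits is always sharp. One confidence set yields an optimal test for all these hypotheses, with separation in any invariant norm, and an optimal plug-in estimator for all Schur-convex functionals. We compute the rate for the positive semidefinite cone and for $l_p$ and Schatten balls of every radius ($p\ge2$), and we show that curvature does not determine the rate.
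\end{abstract}

\tableofcontents

\section{Introduction}

Let $\C$ be a closed convex subset of a Euclidean space, and suppose that we observe
\[X=\mu+\frac1{\sqrt n}\,\epsilon\]
with $\epsilon$ standard Gaussian. We study the smallest distance $\rho^*(\C)$ at which
\begin{equation}\label{TP}
H_0:\ \mu\in\C\qquad\text{vs.}\qquad H_\rho:\ \dist(\mu,\C)\ge\rho
\end{equation}
can be tested with small total error. Blanchard, Carpentier and Gutzeit \cite{BCG} showed that in $\R^d$ its order lies between $1/\sqrt n$ and $\sqrt{d/n}$. They determined it, in part up to logarithms, for half-spaces, orthants, inflated orthants and balls. They also bounded it through the radius of the balls that roll inside $\C$, found that this radius does not determine it, and asked for a notion that describes $\rho^*(\C)$ for every $\C$.

The available results mostly concern one family of sets at a time. A single point gives the rate $d^{1/4}/\sqrt n$ \cite{Bar}, and covering arguments extend this to small null hypotheses \cite{GP}. Cones of functions are treated in \cite{JN}. The theory of \cite{WWG} concerns two nested cones, with the alternative confined to the larger one. Tolerant testing of $l_p$ norms is studied in \cite{Ing,KMWB}. The related estimation problems are studied in \cite{LNS,CL} for $L_p$ and $l_p$ norms and in \cite{TV} for Schatten norms. These works show that even and non-even exponents behave very differently, so a general formula must be sensitive to algebraic properties of $\C$.

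General formulas exist in other situations. A modulus of continuity gives the risk for linear functionals over convex sets of distributions \cite{DL,PW}, but \eqref{TP} does not have this form. For discrete distributions, one procedure can handle many symmetric properties at once \cite{Val,ADOS,HJW}, although for general Lipschitz properties this fails at high accuracy \cite{Han}. Mixtures over permutations are compared with product measures in \cite{HN}.

In this paper we solve \eqref{TP} for all permutation invariant convex sets of vectors and all orthogonally invariant convex sets of symmetric matrices. After a rigid motion, this class contains all the examples of \cite{BCG} listed above. It also contains the balls of all symmetric norms, simplices, permutohedra, the positive semidefinite cone and the set of real density matrices. We assume no smoothness or boundedness, and we place no restriction on $\rho$. The only loss is a polylogarithmic factor in the sample size.

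Section \ref{s:formula} states the formula. Section \ref{s:mono} extends it to all hypotheses that are monotone for majorisation and gives the optimal procedure. Section \ref{s:rates} contains explicit rates. In Section \ref{s:disc} we show that localising the rolling radius, as suggested in \cite{BCG}, cannot give the answer, and we say what remains open.

\section{Setting}

We treat two models together.
\begin{itemize}
\item In the \emph{vector model} the space is $\R^d$, the group consists of the permutations of coordinates, and $\lambda(x)$ is the decreasing rearrangement of $x$. We put $\kappa(m)=1$.
\item In the \emph{matrix model} the space consists of the real symmetric $d\times d$ matrices with the Frobenius norm. Thus $\epsilon_{ii}\sim\mathcal N(0,1)$ and $\epsilon_{ij}\sim\mathcal N(0,\frac12)$ for $i<j$. The group is orthogonal conjugation, and $\lambda(x)$ lists the eigenvalues in decreasing order. We put $\kappa(m)=\sqrt m$ and identify vectors with diagonal matrices.
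\end{itemize}
Write $\sigma=1/\sqrt n$. Roughly, the noise spreads $m$ equal entries of $\lambda(\mu)$ over an interval of length $\sigma\kappa(m)$. The space has dimension of order $D:=d\kappa(d)^2$, and $\|\cdot\|$ is its Euclidean norm.

Fix $\eta\in(0,\frac12]$. The \emph{total error} of a test $\varphi$ of $\Theta_0$ against $\Theta_1$ is
\[\sup_{\mu\in\Theta_0}\PR_\mu(\varphi=1)+\sup_{\mu\in\Theta_1}\PR_\mu(\varphi=0).\]
For a nonempty, proper, closed convex set $\C$, we define $\rho^*(\C)$ as the infimum of those $\rho$ for which some test of \eqref{TP} has total error at most $\eta$.

Throughout, $K$ is the smallest odd integer larger than $c_0\ln(d/\eta)$, and $L=K^{c_1}$. Here $c_0$ and $c_1$ are sufficiently large absolute constants. We write $A\approx B$ if $K^{-c}B\le A\le K^cB$ for a constant $c$.

We write $\mu\prec\nu$ if $\lambda(\mu)$ is a convex combination of permutations of $\lambda(\nu)$. Equivalently, the partial sums of $\lambda(\mu)$ are at most those of $\lambda(\nu)$ and the totals agree \cite{MOA}. A function is \emph{Schur-convex} if it is nondecreasing for $\prec$. Every invariant convex function is Schur-convex.

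\section{A Formula for the Separation Rate}\label{s:formula}

\begin{definition}
A \emph{move at scale $t>0$} is a Lipschitz curve $\theta(\cdot)$ in $\R^d$ of one of three types.
\begin{itemize}
\item[(M1)] Any curve. Its cost is its Euclidean length.
\item[(M2)] A curve along which some $m$ coordinates stay in a fixed interval of length at most $t\kappa(m)$ and the others are constant. Its cost is its $l_1$ length divided by $\sqrt m$.
\item[(M3)] A curve as in (M2) along which $\sum_i\theta_i^k$ is constant for $k=1,\dots,K$. Its cost is its $l_1$ length divided by $d^2$.
\end{itemize}
We call $\nu$ \emph{$t$-reachable} from $\mu$ if permutations and finitely many moves at scale $t$, of total cost at most $t$, turn $\lambda(\mu)$ into $\lambda(\nu)$. We set
\[\omega_\C(t)=\sup\{\dist(\nu,\C):\ \nu\text{ is $t$-reachable from some }\mu\in\C\}.\]
\end{definition}

\begin{thm}\label{main}
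In both models, every invariant closed convex set $\C$ satisfies
\[\omega_\C\Big(\frac1{L\sqrt n}\Big)\ \le\ \rho^*(\C)\ \le\ \omega_\C\Big(\frac L{\sqrt n}\Big).\]
Therefore $\omega_\C$ determines, for every $\rho>0$, the sample size needed for \eqref{TP} up to a power of $\ln(d/\eta)$.
\end{thm}

\begin{remark}
Each move corresponds to a familiar lower bound. Move (M1) is the two-point bound $\sigma$. Move (M2) displaces $\sqrt d$ out of $d$ equal coordinates by $\sigma$, which gives the signal detection rate $\sigma d^{1/4}$. For matrices it displaces one eigenvalue by $\sigma\sqrt d$, the scale of the transition in \cite{BBP}. Move (M3) is moment matching, which gives the rate of the orthant. The theorem says that these three mechanisms, applied locally, account for every invariant convex set.
\end{remark}

\begin{remark}
Invariance alone is not enough. Let $\C\subset\R^d$ consist of the permutations of $(M,2M,\dots,dM)$, with $M$ very large. Then $\omega_\C(L\sigma)\le L\sigma$. However, the problem contains signal detection, so $\rho^*(\C)$ is at least of order $\sigma d^{1/4}$.
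\end{remark}

\section{Monotone Hypotheses and a Universal Procedure}\label{s:mono}

Let $\lb_s(\mu)=\E\lambda(\mu+s\epsilon)$. Let $\delta_s(\mu,\nu)$ be the total variation distance between the laws of $\lambda(\mu+s\epsilon)$ and $\lambda(\nu+s\epsilon)$. It does not increase with $s$. By averaging over the group, every test between the orbits of $\mu$ and $\nu$ at noise level $s$ has total error at least $1-\delta_s(\mu,\nu)$. We consider three senses in which $\mu$ and $\nu$ can be \emph{$t$-close}:
\[
\text{(G) }\nu\text{ is $t$-reachable from }\mu,\qquad
\text{(T) }\delta_t(\mu,\nu)\le\tfrac15,\qquad
\text{(E) }\|\lb_t(\mu)-\lb_t(\nu)\|\le t.
\]
For $u\in\R^d$ put $|u|_\star=\max_{i\le j}|u_i+\dots+u_j|/\sqrt{j-i+1}$. Our procedure is the confidence set
\[\mathcal S(X)=\{\mu:\ |\lambda(X)-\lb_\sigma(\mu)|_\star<K\sigma/2\}.\]
The idea of fitting a predicted spectrum to the observed one is also used for covariance matrices in \cite{LW}.

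Call $(\Theta_0,\Theta_1)$ a \emph{monotone pair} if $\mu'\prec\mu\in\Theta_0$ implies $\mu'\in\Theta_0$, and $\nu'\succ\nu\in\Theta_1$ implies $\nu'\in\Theta_1$. Examples are $\{F\le r_0\}$ and $\{F\ge r_1\}$ for a Schur-convex $F$. This covers tolerant testing in any invariant norm. It also covers \eqref{TP} with the distance measured in any invariant norm.

\begin{thm}\label{mono}
Let $(\Theta_0,\Theta_1)$ be a monotone pair, and fix any one of the senses (G), (T), (E).
\begin{itemize}
\item[(i)] If $\Theta_0\times\Theta_1$ contains a $(\sigma/L)$-close pair, then every test has total error at least $\frac45$.
\item[(ii)] If it contains no $(L\sigma)$-close pair, then the test that rejects when $\mathcal S(X)\cap\Theta_0=\varnothing$ has total error at most $\eta$.
\end{itemize}
\end{thm}

In particular, Theorem \ref{main} remains true if $\omega_\C$ is defined through (T) or (E).

Next, let $\hat\mu$ be the first element of a fixed dense sequence that lies in $\mathcal S(X)$, and let $\hat\mu=0$ if there is none. For a functional $F$, let $r^*(F,s)$ be the infimum of those $r$ for which some estimator satisfies $\sup_\mu\PR_\mu(|\hat F-F(\mu)|>r)\le\frac13$ at noise level $s$.

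\begin{thm}\label{est}
For every $\mu$, with probability at least $1-\eta$,
\[|F(\hat\mu)-F(\mu)|\le 2\,r^*(F,L\sigma)\qquad\text{for all Schur-convex $F$ simultaneously.}\]
\end{thm}

Both theorems rest on the following statement, which does not involve the hypotheses. It says that a pair which $\mathcal S$ confuses can be pushed apart, in the order $\prec$, to a pair that no test can separate at a slightly larger noise level.

\begin{prop}\label{key}
There is an absolute constant $c$ such that the following holds for every $\sigma>0$. If $|\lb_\sigma(a)-\lb_\sigma(b)|_\star\le K\sigma$, then there are $a^-\prec a$ and $b^+\succ b$ such that $b^+$ is $(K^c\sigma)$-reachable from $a^-$.
\end{prop}

\section{Explicit Rates}\label{s:rates}

The vector case of the next result is \cite[Theorem 3.6]{BCG}. The matrix case shows that testing positive semidefiniteness is essentially as hard as estimating the whole matrix.

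\begin{thm}\label{psd}
For $\C=\{\mu:\lambda_d(\mu)\ge0\}$ we have $\rho^*(\C)\approx\sqrt{D/n}$. Therefore the positive semidefinite cone has the rate $d/\sqrt n$, up to logarithms.
\end{thm}

\begin{thm}\label{balls}
Let $p\in[2,\infty)$, $t>0$ and $\C=\{\mu:\|\lambda(\mu)\|_p\le t\,d^{1/p}\kappa(d)/\sqrt n\}$. Put $\gamma_p=1$ if $p$ is an even integer and $\gamma_p=\sqrt D$ otherwise. Then, with an exponent in $\approx$ that depends only on $p$,
\[\rho^*(\C)\ \approx\ \frac1{\sqrt n}\max\Big(1,\ \min\big(D^{1/4}+t\sqrt D,\ \gamma_p\,t^{1-p}\big)\Big).\]
\end{thm}

\begin{remark}
For $p=2$ this agrees with \cite[Theorem 5.1]{BCG}. For $p>2$ the rate is not monotone in the radius. For instance, the hardest $l_4$ ball has the rate $d^{3/8}/\sqrt n$. At $t=1$, even and non-even exponents give the two extreme rates $1/\sqrt n$ and $\sqrt{D/n}$. The parity effect itself is known from norm estimation and from separation in $l_p$ \cite{LNS,KMWB,TV}.
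\end{remark}

\section{Discussion}\label{s:disc}

The Euclidean ball of radius $\sqrt{d/n}$ has a rate of order $1/\sqrt n$ \cite[Theorem 5.1]{BCG}. A body with nearly the same curvature at every point can have nearly the worst possible rate.

\begin{thm}\label{curv}
Let $\varepsilon\in(0,\frac12)$ and $d\ge4(K+1)$. There is a permutation invariant convex body $\C\subset\R^d$ with $C^2$ boundary, all of whose principal radii of curvature equal $(1+O(\varepsilon))\sqrt{d/n}$, such that
\[\rho^*(\C)\ge\varepsilon K^{-c}\sqrt{d/n}\]
for an absolute constant $c$.
\end{thm}

Hence no notion that depends only on the approximate size of the local radii can describe the rate.

Our results have three limitations. First, the question of \cite{BCG} remains open for convex sets without symmetry. Second, the exponent $c_1$ is large, and we have not tried to reduce it. Third, we make no claim about the cost of computing $\mathcal S(X)$.

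\section{Proofs}

\subsection{General Preparations}

The letter $C$ denotes an absolute constant, and $P$ denotes $K^c$ with an absolute constant $c$. Both may change from line to line, and neither $C$ nor $c$ depends on $c_0$. We take $c_0$ so large that $K$ exceeds every $C$ that occurs, and $2^K$ exceeds every fixed power of $Kd$ that occurs. \emph{Sorted} means nonincreasing.

We use Gaussian concentration, the Gaussian Poincar\'e inequality and Weyl's inequalities. We also use that $\lambda$ is $1$-Lipschitz and that $\E\|\lambda(\epsilon)\|_\infty\le K\kappa(d)$. A union bound over intervals of indices gives
\begin{equation}\label{cover}
\PR\big(|\lambda(\mu+\sigma\epsilon)-\lb_\sigma(\mu)|_\star\ge x\sigma\big)\le2d^2e^{-x^2/2}.
\end{equation}
In particular, $\PR_\mu(\mu\notin\mathcal S(X))\le\min(\eta/2,0.01)$.

Define $\zeta\in\R^d$ by $\zeta_1+\dots+\zeta_k=\sqrt{\min(k,d-k)}$. This vector is sorted, and $\|\zeta\|^2\le K$.

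\subsubsection{Three Elementary Inequalities}

\begin{lemma}\label{elem}
\begin{itemize}
\item[(a)] If $\delta_s(u,v)\le\frac15$ and $G$ is invariant, then $|\E G(u+s\epsilon)-\E G(v+s\epsilon)|$ is at most the mean of the two standard deviations. In particular, it is at most $s$ if $G$ is $1$-Lipschitz.
\item[(b)] If $G$ is invariant, convex and $1$-Lipschitz, then $|G(u)-G(v)|\le K|\lambda(u)-\lambda(v)|_\star$.
\item[(c)] Let $u,v$ be sorted and $\gamma=|u-v|_\star$. If $f\in C^2$, $f'(\pm\infty)=0$ and $x\in\R$, then
\[\Big|\sum_i f(u_i)-f(v_i)\Big|\le\gamma\int|f''(\xi)|\sqrt{\#\{i:|u_i-x|\le|\xi-x|+\gamma\}}\,d\xi.\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) Normalise the minimum of the two laws of $\lambda$. The result has density at most $\frac54$ with respect to each law, so its $\chi^2$-divergence from each is at most $\frac14$. Apply the Cauchy--Schwarz inequality twice.

(b) We may take $u,v$ sorted. Let $\gamma=|u-v|_\star$, and let $m$ be the mean of the entries of $u-v$. Then $|m|\le\gamma/\sqrt d$, and comparing partial sums gives $u\prec v+m\mathbf 1+2\gamma\zeta$. Hence $G(u)\le G(v)+\gamma(1+2\sqrt K)$. The reverse bound is symmetric.

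(c) Differentiate along the segment from $u$ to $v$, whose points $\theta$ are sorted, and write
\[f'(\theta_i)=-\int_x^\infty f''(\xi)1_{\{x\le\theta_i<\xi\}}\,d\xi+\int_{-\infty}^xf''(\xi)1_{\{\xi<\theta_i<x\}}\,d\xi.\]
Each indicator selects an interval of indices, and $\|\theta-u\|_\infty\le\gamma$.
\end{proof}

\subsubsection{A Technique for Lower Bounds}

Let $\varphi$ be an invariant function with values in $[0,1]$, and put $g(\theta)=\E\varphi(\theta+s\epsilon)$ for $\theta\in\R^d$. The next lemma shows that on a cluster of coordinates, the gradient of $g$ is nearly a polynomial in the coordinate. For a related use of paths of moment-matched spectra, see \cite{Yang}.

\begin{lemma}\label{grad}
Let $A$ be a set of $m$ indices, and let $I$ be an interval containing $\theta_i$ for all $i\in A$. Suppose that $\xi:=K|I|/(s\kappa(m))\le\frac12$. For each $1\le q\le K$ there is a polynomial $p$ of degree less than $q$ with
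\[\sup_I|p|\le\frac K{s\sqrt m},\qquad\sum_{i\in A}|\partial_ig(\theta)-p(\theta_i)|\le\frac{K\sqrt m}s\,\xi^q.\]
\end{lemma}

\begin{proof}
By continuity we may assume that the $\theta_i$, $i\in A$, are distinct. For $J\subseteq A$ consider the divided difference
\[\psi[J]=\sum_{i\in J}\frac{\partial_ig(\theta)}{\prod_{j\in J\setminus\{i\}}(\theta_i-\theta_j)}.\]
If the coordinates in $J$ are replaced by the roots of $\prod_{j\in J}(z-\theta_j)=w$, then $\psi[J]$ is the derivative of $g$ at $w=0$. We claim that, for a uniformly random $J$ of size $k\le\min(m,K+1)$,
\begin{equation}\label{dd}
(\E_J\psi[J]^2)^{1/2}\le\frac K{10s\sqrt m}\Big(\frac K{s\kappa(m)}\Big)^{k-1}.
\end{equation}

\emph{Vector model.} Let $X=\theta+s\epsilon$ and $\varphi_J=\E[\varphi(X)\mid X_J]-g(\theta)$. Fix the coordinates outside $J$. Then $g-g(\theta)$ extends to a symmetric entire function of $z\in\mathbb C^J$. By the Cauchy--Schwarz inequality with the Gaussian likelihood ratio, its modulus is at most
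\[\|\varphi_J\|_{L^2}\exp(\|z-\theta_J\|^2/2s^2).\]
For $|w|\le s^k$, each root lies within $s$ of some $\theta_j$, and hence within $2s$ of all of them. By symmetry, the composition with the roots is holomorphic in $w$. Cauchy's estimate gives $|\psi[J]|\le(e^2/s)^k\|\varphi_J\|_{L^2}$. For disjoint sets $J$, independence gives $\sum\|\varphi_J\|_{L^2}^2\le1$. Averaging over $\lfloor m/k\rfloor$ random disjoint sets yields $\E_J\|\varphi_J\|_{L^2}^2\le2k/m$, and \eqref{dd} follows.

\emph{Matrix model.} Let $k\ge3$. Fix a cycle through $J$, and add $t_e$ to the two off-diagonal entries of each of its edges $e$. The characteristic polynomial of the $J\times J$ block becomes
\[\prod_{j\in J}(z-\theta_j)-2\prod_et_e\]
plus terms divisible by some $t_e^2$. So the mixed derivative of the power function in the variables $t_e$ at zero is $2\psi[J]$. By Gaussian integration by parts it also equals $(\sqrt2/s)^k\E[\varphi\prod_eZ_e]$, where $Z_e=\sqrt2\epsilon_e$. In the same way, $\psi[J]=s^{-2}\E[\varphi\,(Z_e^2-1)]$ for $k=2$, and $\psi[\{i\}]=s^{-1}\E[\varphi\,\epsilon_{ii}]$.

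These Hermite polynomials are orthogonal for different $J$. Bessel's inequality gives $\sum_{|J|=k}\psi[J]^2\le(2/s^2)^k$. Since $\binom mk\ge(m/k)^k$, we obtain \eqref{dd}.

Finally, let $p$ interpolate $\theta_i\mapsto\partial_ig(\theta)$ at $\min(q,m)$ random distinct indices of $A$. By Newton's formula and \eqref{dd}, the expectation of $\sup_I|p|$ is at most $K/(5s\sqrt m)$. The expectation of the sum of the remainders is at most $K\sqrt m\,\xi^q/(10s)$. Markov's inequality gives a suitable choice of indices.
\end{proof}

\begin{lemma}\label{GT}
If $\nu$ is $t$-reachable from $\mu$, then $\delta_s(\mu,\nu)\le2Kt/s$ for all $s>0$.
\end{lemma}

\begin{proof}
We may assume $s\ge2Kt$. It suffices to show that each move changes $g$ by at most $2K/s$ times its cost. For (M1), use $\|\nabla g\|\le1/s$. For (M2), Lemma \ref{grad} with $q=K$ gives $|\partial_ig|\le2K/(s\sqrt m)$ on the $m$ coordinates. Along (M3) we have $\sum_ip(\theta_i)\dot\theta_i=0$, so $|\dot g|\le K\sqrt d\,2^{-K}\|\dot\theta\|_1/s$.
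\end{proof}

\subsubsection{A Resolvent Estimate}

For a symmetric matrix $x$ of any size $d'$ and for $\Im w>0$, put
\[S_x(w)=\tr(w-x)^{-1},\qquad Q_x(w)=\sum_i|w-\lambda_i(x)|^{-2}=|\Im S_x(w)|/\Im w.\]
Ordering the eigenvalues by their distance to $w$ shows that
\begin{equation}\label{Qb}
\#\{i:|\lambda_i(x)-\Re w|\le r\}\le Cr^2/t^2\ \text{ for all }r\ge\Im w\quad\Longrightarrow\quad Q_x(w)\le C(1+\ln d')/t^2.
\end{equation}
The next lemma is an easy case of the method of characteristics for matrix Brownian motion \cite{HL,SW}.

\begin{lemma}\label{flow}
In the matrix model of any size, let $\theta$ be diagonal and let $j$ be an index. Let $\beta>0$ be smaller than a suitable absolute constant, and suppose that $y:=\Im w\ge s/\beta$ and $Q_\theta(w)\le\beta^2/s^2$. Put $X=\theta+s\epsilon$ and $z=w+\frac{s^2}2S_\theta(w)$. Then $(1-\beta^2)y\le\Im z\le y$, and with probability at least $0.99$:
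\begin{itemize}
\item[(a)] $|S_X(z)-S_\theta(w)|\le C\beta/y$ and $Q_X(z)\le C\beta^2/s^2$;
\item[(b)] $|((z-X)^{-1})_{jj}-(w-\theta_j)^{-1}|\le C\beta/y$;
\item[(c)] if $y^2Q_\theta(w)\le\frac12$, at most $\#\{i:\theta_i>\Re w\}$ eigenvalues of $X$ exceed $\Re z+y$.
\end{itemize}
\end{lemma}

\begin{proof}
The bounds on $\Im z$ are immediate. Let $X_t=\theta+B_t$ for $t\le s^2$, with $B$ a standard Brownian motion in the symmetric matrices. Put
\[R_t=(z_t-X_t)^{-1},\qquad S_t=\tr R_t,\qquad\dot z_t=S_t/2,\qquad z_0=w.\]
Since $dB\,R\,dB=\frac12(R+\tr R\cdot\mathrm{Id})\,dt$, It\^o's formula gives
\[dR_t=R_t\,dB_t\,R_t+\tfrac12R_t^3\,dt.\]
Stop the process when $|S_t-S_0|=1/(4y)$. Until then we have $\Im z_t\in[y/2,y]$, $\|R_t\|_{\rm op}\le2/y$ and $\|R_t\|_F^2=|\Im S_t|/\Im z_t\le3\beta^2/s^2$.

It follows that the martingale parts of $S_t$ and $(R_t)_{jj}$ have quadratic variation at most $C\beta^2/y^2$, and that their drifts total at most $C\beta^2/y$. By Doob's inequality, with probability $0.99$ both processes stay within $C\beta/y$ of their initial values. On this event the process is not stopped, and $|z_{s^2}-z|\le Cs^2\beta/y$. Replacing $z_{s^2}$ by $z$ changes both quantities by at most $C\beta^3/y$. This proves (a) and (b).

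Under the condition of (c) we have $|\Im S_t|\le3/(4y)$. An eigenvalue of $X_t$ equal to $\Re z_t$ would force $|\Im S_t|\ge1/y$. So the number of eigenvalues above $\Re z_t$ is constant, and (c) follows.
\end{proof}

\subsubsection{Correcting Moments with Few Points}

Let $\Ch_k$ denote the Chebyshev polynomials. A similar correction appears in \cite{LJ}.

\begin{lemma}\label{res}
For $M>K$ there is a map $r$ from $\{y\in\R^K:\|y\|_\infty\le M/(16K^3)\}$ to $[-1,1]^M$ such that
\[\sum_i\Ch_k(r_i(y))=y_k\quad(1\le k\le K),\qquad\|r(y)-r(y')\|_1\le4K\|y-y'\|_\infty.\]
In particular, $r(0)$ has mean zero.
\end{lemma}

\begin{proof}
Put $\vartheta_i=\pi(i-\frac12)/M$. For $c\in\R^K$ let
\[r_i=\cos\Big(\vartheta_i+\sum_{l\le K}c_l\sin l\vartheta_i\Big),\qquad\Gamma_k(c)=-\frac2{kM}\sum_i\Ch_k(r_i).\]
Discrete orthogonality gives $\Gamma(0)=0$ and $\Gamma'(0)=\mathrm{Id}$. Each entry of $\Gamma'(c)-\mathrm{Id}$ is at most $2K^2\|c\|_\infty$ in modulus. So its $l_\infty$ operator norm is at most $\frac12$ when $\|c\|_\infty\le1/(4K^3)$. By the contraction principle, $\Gamma$ has a $2$-Lipschitz right inverse on the $l_\infty$ ball of radius $1/(8K^3)$. Evaluate it at $(-2y_k/(kM))_k$.
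\end{proof}

\subsection{Proof of Proposition \ref{key}}

We may take $a,b$ to be sorted vectors. Write $u\sim v$ if $v$ is $(P\sigma)$-reachable from $u$. This relation is symmetric, and a bounded number of such relations can be chained.

The plan is as follows. We first show that $a$ and $b$ have almost the same local moments, in the spirit of local moment matching \cite{HJW}. We then alter a few points in each window so that the moments agree exactly, which gives $a'\sim b'$. Taken together, these alterations may be detectable. However, they change the partial sums so little that majorisation absorbs them.

\subsubsection{The Local Resolution}

Put $\tau=K^{10}\sigma$ and
\[N(x,r)=\max(1,\#\{i:|a_i-x|\le r\}),\qquad\Er(x,r)=\frac{\sqrt{N(x,r)}}{\kappa(N(x,r))}.\]
Thus $\Er=1$ in the matrix model. Define
\[h(x)=\max\{r:r\le\tau\kappa(N(x,r))\},\qquad\ell(x)=\sup_y\{h(y)-10^{-4}|x-y|\}.\]
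The function $\ell$ is $10^{-4}$-Lipschitz, and $\tau\le h\le\ell\le\tau\kappa(d)$. Moreover,
\begin{align}
&\tau\kappa(N(x,r))\le r&&\text{for all }r\ge\ell(x),\label{light}\\
&r\le C\tau\kappa(N(x,r))&&\text{for some }r\ge10^4\ell(x).\label{heavy}
\end{align}
For \eqref{heavy}, choose $y$ with $h(y)-10^{-4}|x-y|\ge\ell(x)/2$ and take $r=2\cdot10^4h(y)$.

Fix a nondecreasing function $\chi\in C^{K+1}$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$, with $\|\chi^{(k)}\|_\infty\le(2K)^k$ for $k\le K+1$. The distribution function of the mean of $K+2$ independent uniform variables on $[-1,1]$ will do.

\begin{lemma}\label{smooth}
Let $r\ge\ell(x)$. Suppose that $f\in C^{K+1}$ is constant on each side of $[x-r,x+r]$, and that $\|f^{(k)}\|_\infty\le(K^3/r)^k$ for $0\le k\le K+1$. Then
\[\Big|\sum_if(a_i)-f(b_i)\Big|\le\tfrac12\Er(x,2r).\]
Furthermore, $|a_k-b_k|\le3\ell(a_k)$ for all $k$.
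\end{lemma}

\begin{proof}
Let $X=a+\sigma\epsilon$ and $Y=b+\sigma\epsilon$. By \eqref{cover}, with probability at least $0.98$,
\begin{equation}\label{XY}
|\lambda(X)-\lambda(Y)|_\star\le2K\sigma.
\end{equation}
Also $\|a-b\|_\infty\le3K\sigma\kappa(d)$.

\emph{Vector model.} Let
\[f_t=\sum_{j\le(K-1)/2}\frac{(-t/2)^j}{j!}f^{(2j)},\qquad\tilde f=f_{\sigma^2}.\]
For $Z\sim\mathcal N(0,1)$, the derivative of $\E f_t(\xi+\sqrt tZ)$ in $t$ telescopes. This gives
\[|\E\tilde f(\xi+\sigma Z)-f(\xi)|\le\sigma^{K+1}\|f^{(K+1)}\|_\infty\le2^{-K}.\]
The derivative $\tilde f'$ is supported in $[x-r,x+r]$, with $|\tilde f'|\le2K^3/r$ and $|\tilde f''|\le2K^6/r^2$. By Poincar\'e's inequality, $\sum\tilde f(X_i)$ and $\sum\tilde f(Y_i)$ have standard deviations at most $CK^3(\sigma/r)\sqrt{N(x,2r)}$.

Choose an outcome for which both sums are within ten standard deviations of their means, \eqref{XY} holds, and $\|X-a\|_\infty\le K\sigma$. By Lemma \ref{elem}(c), the two sums differ by at most $CK^7(\sigma/r)\sqrt{N(x,2r)}$. Since $r\ge K^{10}\sigma$, the first claim follows. The second follows from $\|a-b\|_\infty\le3K\sigma$.

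\emph{Matrix model, first step.} Let $\beta=K^{-6}$. We show that
\begin{equation}\label{SS}
y=\Im w\ge\sigma/\beta,\quad Q_a(w)\le\beta^2/\sigma^2\quad\Longrightarrow\quad|S_a(w)-S_b(w)|\le CK^{-5}/y.
\end{equation}
The hypotheses persist when $y$ increases, and $y|S_a-S_b|\to0$ as $y\to\infty$. By continuity we may therefore assume $|S_a(w)-S_b(w)|\le1/y$. Then $Q_b(w)\le2\beta^2/\sigma^2$.

Apply Lemma \ref{flow}, with $2\beta$, to $a$ and to $b$. It gives points $z_a,z_b$ with $|z_a-z_b|\le\sigma^2/(2y)$. Choose an outcome for which (a) holds in both cases and \eqref{XY} holds. Then $|S_Y(z_a)-S_Y(z_b)|\le C\beta^2/y$. At most $C|z_a-\xi|^2Q_X(z_a)$ eigenvalues of $X$ lie within $|\xi-\Re z_a|+2K\sigma$ of $\Re z_a$. So Lemma \ref{elem}(c) gives
\[|S_X(z_a)-S_Y(z_a)|\le CK\sigma\sqrt{Q_X(z_a)}\int\frac{d\xi}{|z_a-\xi|^2}\le\frac{CK\beta}y.\]
Together with (a), these bounds prove \eqref{SS}.

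\emph{Second step.} Suppose that $f$ is supported in $[x-2r,x+2r]$, with $\|f^{(k)}\|_\infty\le2(K^3/r)^k$. Put $y_1=r/K^3$. Take a fixed smooth cutoff $\chi_0$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$, and set
\[\tilde f(\xi+iy)=\chi_0(y/y_1)\sum_{k\le K}f^{(k)}(\xi)\frac{(iy)^k}{k!}.\]
The Helffer--Sj\"ostrand formula gives
\[\Big|\sum_if(a_i)-f(b_i)\Big|\le\frac1\pi\int_{\mathbb C}|\bar\partial\tilde f|\,|S_a-S_b|.\]
One term of $\bar\partial\tilde f$ is $\frac12\chi_0f^{(K+1)}(\xi)(iy)^K/K!$. Using $|S_a|,|S_b|\le d/|y|$, it contributes at most $CK^3d\,2^K/K!$.

The other term is bounded by $C/y_1$ and is supported where $|\xi-x|\le2r$ and $y_1\le|y|\le2y_1$. In the upper half of this region, \eqref{Qb} and \eqref{light} give
\[Q_a\le CK^6Q_a(x+ir)\le CK^7/\tau^2.\]
So \eqref{SS} applies there, and the lower half follows by conjugation. This term contributes at most $CK^{-5}r/y_1$. The total is at most $CK^{-2}$.

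\emph{Third step.} For a general $f$, put $f_j(x+\xi)=f(x+2^{-j}\xi)$. The second step applies to $f_j-f_{j+1}$, with $2^jr$ in place of $r$. The remainder $f_K$ contributes at most $K^32^{-K}\|a-b\|_1/r$. Summing over $j<K$ gives at most $C/K\le\frac12$.

Finally, take $r=\frac32\ell(a_k)$, $x=a_k-r$ and $f=\chi((\cdot-x)/r)$. Then $\sum f(a_i)\ge k$, so $\sum f(b_i)>k-1$. This forces $b_k>a_k-3\ell(a_k)$. The other inequality is symmetric.
\end{proof}

\subsubsection{Exact Matching of Local Moments}

Consider the box
\[\B=\{\theta:|\theta_i-a_i|\le100\ell(a_i)\text{ for all }i\}.\]
It contains $b$. It is stable under sorting, because the maps $x\mapsto x\pm100\ell(x)$ are increasing. For $\theta\in\B$ and $r\ge10^4\ell(x)$,
\begin{equation}\label{box}
|\theta_i-a_i|\le(r+|a_i-x|)/100.
\end{equation}

Call two sorted vectors $u,v\in\B$ \emph{neighbours} if each $y\in\R$ lies strictly between $u_i$ and $v_i$ for at most $K^6\Er(y,200\ell(y))$ indices $i$. Integrating over $y$ and using \eqref{box}, we get for neighbours
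\begin{equation}\label{l1}
\sum_{i:|a_i-x|\le r}|u_i-v_i|\le3K^6r\,\Er(x,2r)\qquad\text{for }r\ge10^4\ell(x).
\end{equation}

\begin{lemma}\label{match}
There are a neighbour $a'$ of $a$ and a neighbour $b'$ of $b$ such that $a'\sim b'$, $\sum_ia_i'=\sum_ia_i$, and
\begin{equation}\label{aa}
\Big|\sum_{i\le k}(a'_i-a_i)\Big|\le P\ell(a_k)\,\Er(a_k,400\ell(a_k))\qquad\text{for all }k.
\end{equation}
The same bound holds for the sums over $i\ge k$.
\end{lemma}

\begin{proof}
\emph{Blocks.} Define points $x_{j+1}=x_j+20\ell_j$, where $\ell_j=\ell(x_j)$. Start far to the left of all $a_i,b_i$ and end far to their right. The zones $Z_j=[x_j-5\ell_j,x_j+5\ell_j]$ are disjoint. Put
\[\chi_j=\chi((\cdot-x_j)/\ell_j),\qquad I_j=[x_j-5\ell_j,x_j+26\ell_j]\supset Z_j\cup Z_{j+1},\qquad\Er_j=\Er(x_j,60\ell_j).\]

For each $j$ we round the weights $\chi_j(a_i)$ to $\alpha_{ij}\in\{0,1\}$, leaving the integer weights unchanged. Consider the polytope of choices in $[0,1]$ for the fractional weights that preserve the weighted moments of orders $0,\dots,K$. A vertex of it has at most $K+1$ fractional entries, and we round these arbitrarily. For polynomials $p$ of degree at most $K$ this gives
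\[\Big|\sum_i(\alpha_{ij}-\chi_j(a_i))p(a_i)\Big|\le(K+1)\sup_{Z_j}|p|.\]
Round $\chi_j(b_i)$ to $\alpha'_{ij}$ in the same way.

By Lemma \ref{smooth}, the totals $\sum_i\alpha_{ij}$ and $\sum_i\alpha'_{ij}$ differ by at most $2K+2+\Er(x_j,2\ell_j)$. Since $|a_i-b_i|\le3\ell(a_i)$, the first total lies between $\#\{b_i>x_j+5\ell_j\}$ and $\#\{b_i\ge x_j-5\ell_j\}$. So we can equalise the totals by flipping that many $\alpha'_{ij}$ with $b_i\in Z_j$.

Let $A_j$ be the multiset of those $a_i$ with $\alpha_{ij}=1$ and $\alpha_{i,j+1}=0$, and define $B_j$ likewise. These blocks partition $a$ and $b$, they lie in $I_j$, and $|A_j|=|B_j|$. Let $p$ have degree at most $K$ and $\sup_{I_j}|p|\le1$. By Markov's inequality for polynomials, Lemma \ref{smooth} applies to $(\chi_j-\chi_{j+1})p$ with $r=30\ell_j$. Hence
\begin{equation}\label{blk}
\Big|\sum_{A_j}p-\sum_{B_j}p\Big|\le CK\Er_j.
\end{equation}

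\emph{Moves.} Put $M_j=\lceil K^5\Er_j\rceil$. If $|A_j|\le M_j$, both $a'$ and $b'$ receive the block $A_j$. Otherwise, pair the points of $A_j$ with those of $B_j$.

The Steinitz lemma \cite{GS} states that vectors of norm at most $1$ and sum zero in a $q$-dimensional normed space can be ordered so that all partial sums have norm at most $q$. Apply it to the functionals $p\mapsto p(y)-p(x)$ of the pairs $(x,y)$, after subtracting their mean. We obtain an order of the pairs in which \eqref{blk} holds, with a larger $C$, for every initial segment.

Let $c_j$ be the mean of the first $M_j$ points of $A_j$. Replace these points by $c_j+31\ell_jr(0)$, with $r$ from Lemma \ref{res}. This is the block of $a'$, and it has the same sum as $A_j$.

Now move the remaining points linearly to their partners, one at a time and in order. The polynomials $\Ch_k((\cdot-c_j)/31\ell_j)$ are bounded by $1$ on $I_j$. So their sums over the remaining points never differ from their initial values by more than $CK\Er_j\le M_j/(16K^3)$. By Lemma \ref{res}, we can move the first $M_j$ points at the same time so that the first $K$ power sums stay constant. The end of this curve is the block of $b'$. The curve has $l_1$ length at most $CK^3|A_j|\ell_j$.

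All points of block $j$ remain within $57\ell_j$ of $x_j$, so the whole configuration remains in $\B$. Take $r$ from \eqref{heavy} at $x_j$. By \eqref{box}, the coordinates with $|a_i-x_j|\le r$ stay in an interval of length $4r$. So the curve is a move (M3) at scale $C\tau$. The total cost over all blocks is at most $CK^3\tau\kappa(d)/d$. After sorting, we have $a'\sim b'$.

\emph{Comparison with $a$ and $b$.} The vector $a'$ arises from $a$, and $b'$ from $b$, by displacing at most $M_j$ points inside $[x_j-57\ell_j,x_j+57\ell_j]$ for each $j$. A point $y$ lies in a bounded number of these intervals, and for each of them $\Er_j\le\Er(y,200\ell(y))$. So the numbers of entries above $y$ change by at most $K^6\Er(y,200\ell(y))$. For sorted vectors this is the neighbour property.

For \eqref{aa}, recall that a sorted vector $u$ satisfies
\[\sum_{i\le k}u_i=\min_y\Big\{ky+\sum_i(u_i-y)_+\Big\},\]
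with the minimum attained at $y=u_k$. Since the block sums are preserved, only blocks whose interval contains $y$ contribute to $\sum_i(a_i'-y)_+-\sum_i(a_i-y)_+$. Each contributes at most $CM_j\ell_j$. Take $y=a_k$ and $y=a_k'$. The sums over $i\ge k$ are treated symmetrically.
\end{proof}

\subsubsection{Absorbing the Alterations}

For a scale $T=P\sigma\ge K\tau$ define
\[H_k=\max\{r:r\le T\kappa(\#\{i:a_i\ge a_k-r\})\},\qquad N_k=\#\{i:a_i\ge a_k-2H_k\}.\]
The sequence $N_k$ is nondecreasing, and $N_k\ge k$. From the definitions and \eqref{heavy},
\begin{equation}\label{Hk}
H_k\ge10^4\ell(a_k),\qquad T\kappa(k)\le H_k\le T\kappa(N_k),\qquad H_k\,\Er(a_k,2H_k)\le T\sqrt{N_k}.
\end{equation}

For neighbours $u,v$ put $\Sigma_k=\sum_{i\le k}(u_i-v_i)$. We call them \emph{balanced} if, for some such $T$, we have $|\Sigma_k|\le P\sigma\sqrt{N_k}$ for all $k$, and the same holds after reflection. Reflection replaces every vector $\theta$, including $a$, by $(-\theta_d,\dots,-\theta_1)$. By \eqref{aa} and \eqref{Hk}, the pair $a',a$ is balanced.

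\begin{lemma}\label{close}
If $u,v$ are balanced, there are $v^-\prec v\prec v^+$ with $u\sim v^-$ and $u\sim v^+$.
\end{lemma}

\begin{proof}
Call $1\le k\le d/2$ an \emph{edge index} if $N_k>4k$. Call $d/2<k<d$ an edge index if $d-k$ is one after reflection. We have $|\Sigma_d|\le P\sigma\sqrt d$. Hence, for some $\gamma=P\sigma$, all other $k\in\{0,\dots,d\}$ satisfy
\[|\Sigma_k-k\Sigma_d/d|\le\gamma\sqrt{\min(k,d-k)}.\]
Put $v'=v+(\Sigma_d/d)\mathbf 1\pm\gamma\zeta$, so that $\|v'-v\|\le P\sigma$.

With the sign $+$, define $\tilde u$ by taking as its partial sums the minimum of those of $u$ and $v'$. This minimum is concave, so $\tilde u$ is sorted and $\tilde u\prec v'$. Write $\tilde u=Mv'$ with $M$ doubly stochastic, and put $v^-=Mv$.

With the sign $-$, define $\tilde u$ by the maximum of the partial sums, and put $v^+=\tilde u+v-v'$. The partial sums of $v^+$ dominate those of $v$, with equality at $d$. Sorting only increases them, so $v^+\succ v$.

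In both cases $\|v^\pm-\tilde u\|\le P\sigma$. Moreover, $\tilde u_i=u_i+t_i(v'_i-u_i)$ with $t_i\in[0,1]$, and we can take $t_i=0$ unless $i$ or $i-1$ is an edge index. The vector with entries $\hat u_i=u_i+t_i(v_i-u_i)$ is within $P\sigma$ of $\tilde u$. By (M1), it remains to show that $u\sim\hat u$.

Consider the edge indices $k\le d/2$ in one range $[2^j,2^{j+1})$, and let $k$ be the first of them. They affect only coordinates $i\in[k,2k]$, and these satisfy $|a_i-a_k|\le2H_k$. Let $m=N(a_k,4H_k)$. Then $m\ge N_k-k\ge N_k/2$, so $H_k\le2T\kappa(m)$.

Move the affected coordinates linearly to $\hat u_i$. The configuration stays in $\B$. By \eqref{box}, the $m$ coordinates with $|a_i-a_k|\le4H_k$ stay in an interval of length $9H_k$. By \eqref{l1}, the $l_1$ length of the curve is at most
\[PH_k\,\Er(a_k,4H_k)\le PT\sqrt m.\]
So this is a move (M2) at scale $18T$, of cost $P\sigma$. There are at most $K$ ranges, and at most $K$ more after reflection.
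\end{proof}

For the pair $b',b$ we have no direct bound on the partial sums. The next lemma derives one from statistical information.

\begin{lemma}\label{bal}
Let $u,v$ be neighbours and let $s=P\sigma\ge\tau$. Suppose that every invariant, convex, $1$-Lipschitz $G$ satisfies
\begin{equation}\label{cv}
|\E G(u+s\epsilon)-\E G(v+s\epsilon)|\le P\sigma.
\end{equation}
Then $u,v$ are balanced, with $T=K^2s$.
\end{lemma}

\begin{proof}
The hypotheses are invariant under reflection, so it suffices to bound $\Sigma_k$. Since $N_k$ is nondecreasing, it is enough to prove
\begin{equation}\label{rec}
|\Sigma_k|\le\tfrac13\max_{0\le i<k}|\Sigma_i|+P\sigma\sqrt{N_k}.
\end{equation}
Write $H=H_k$ and $j=\#\{i:a_i>a_k+H\}<k$. By \eqref{l1} and \eqref{Hk}, the indices with $|a_i-a_k|\le H$ contribute at most $P\sigma\sqrt{N_k}$ to $\|u-v\|_1$. So it suffices to bound $|\Sigma_j|$, and we may assume $j\ge1$. Exchanging $u$ and $v$ if necessary, we may also assume $\Sigma_j\ge0$.

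We shall construct an invariant, convex, $\sqrt k$-Lipschitz function $G$ such that the gradient $\pi$ of $\theta\mapsto\E G(\theta+s\epsilon)$ at $v$ satisfies
\begin{equation}\label{pi}
1\ge\pi_1\ge\dots\ge\pi_d\ge0,\qquad\pi_j\ge\tfrac34,\qquad\sum_{i:a_i<a_k-H}\pi_i|u_i-v_i|\le P\sigma\sqrt k.
\end{equation}
Convexity, \eqref{cv} and summation by parts then give
\[P\sigma\sqrt k\ \ge\ \langle\pi,u-v\rangle\ \ge\ \tfrac34\Sigma_j-\tfrac14\max_{i<j}|\Sigma_i|-P\sigma\sqrt{N_k},\]
which proves \eqref{rec}. For the first part of \eqref{pi} we use that the gradient of a smooth, symmetric, convex function is ordered like its argument.

\emph{Vector model.} Let $G$ be the sum of the $k$ largest coordinates. Then $\pi_i$ is the probability that coordinate $i$ of $v+s\epsilon$ is among the $k$ largest. Here $H=K^2s$. By \eqref{box}, we have $v_j>v_k+H/2$, and $v_i<v_k-H/2$ whenever $a_i<a_k-H$. So $1-\pi_j$ and these $\pi_i$ are at most $\PR(\|\epsilon\|_\infty\ge K^2/4)\le2^{-K}$. Since $\|u-v\|_1\le200d\tau$, we obtain \eqref{pi}.

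\emph{Matrix model: the function $G$.} We add artificial eigenvalues
\[\phi_l=a_k-lT/\sqrt k,\qquad l=1,\dots,d^3,\]
in order to force $\pi_i$ to decay. Place $x$ and $\operatorname{diag}\phi$ as the diagonal blocks of a matrix of size $d+d^3$. Add noise of level $s$ outside the block $x$, and let $G(x)$ be the expected sum of the $k$ largest eigenvalues. This function is invariant, convex and $\sqrt k$-Lipschitz.

Let $\theta=(v,\phi)$, and let $\Pi$ be the projection onto the top $k$ eigenvectors of $\theta+s\epsilon$. Then $\pi_i=\E\Pi_{ii}$. The $d+d^3$ numbers $\E\Pi_{ii}$ lie in $[0,1]$, sum to $k$, and are ordered like the entries of $\theta$.

\emph{The third part of \eqref{pi}.} Let $g_i=a_k-a_i>H$. Then $v_i\le a_k-g_i/2$. So at least $\min(d^3,g_i\sqrt k/2T)$ entries of $\theta$ are at least $v_i$, and therefore
\[\pi_i\le k/d^3+2T\sqrt k/g_i.\]
The first term contributes at most $P\sigma\sqrt k$, because $\|u-v\|_1\le200d^{3/2}\tau$. For the same reason, so does the second term on $\{g_i>2^KH\}$. On each of the $K$ remaining dyadic ranges of $g_i$, the second term contributes at most $P\sigma\sqrt k$ by \eqref{l1}.

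\emph{The second part of \eqref{pi}.} Put $\Delta=v_j-a_k$. By \eqref{box}, we have $\Delta\ge0.98H$, and fewer than $k$ entries of $\theta$ exceed $a_k+\Delta/50$. For $r\ge\Delta$, at most $Cr^2/T^2$ entries of $\theta$ lie within $r$ of $a_k$. This follows from the definition of $H$ for the entries of $v$, and from $H\ge T\sqrt k$ for those of $\phi$. So \eqref{Qb} gives $Q_\theta(a_k+i\Delta)\le CK/T^2$.

Form $\theta'$ by raising all entries of $\theta$ in $(a_k+0.1\Delta,a_k+0.3\Delta)$ to $a_k+0.3\Delta$. Put
\[w=v_j+i\Delta/10,\qquad w'=a_k+0.2\Delta+iKs.\]
For every index $l$, both $|w-\theta_l|$ and $|w'-\theta'_l|$ are at least $|a_k+i\Delta-\theta_l|/C$. Hence
\[Q_\theta(w),\ Q_{\theta'}(w')\le CK^{-3}s^{-2},\qquad|S_\theta(w)-S_{\theta'}(w')|\le C\Delta K^{-3}s^{-2}.\]
Apply Lemma \ref{flow} with $\beta=1/K$ to $(\theta,w)$ and to $(\theta',w')$. The resulting points $z,z'$ satisfy $\Re z-(\Re z'+Ks)\ge\Delta/2$.

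With probability at least $0.98$, part (b) holds for $\theta$ and part (c) holds for $\theta'$. By (c) and Weyl's monotonicity, all eigenvalues of $\theta+s\epsilon$ outside the top $k$ are then at most $\Re z-\Delta/2$. With $y=\Delta/10$, part (b) gives
\[\frac{1-C/K}y\le\big|((z-\theta-s\epsilon)^{-1})_{jj}\big|\le\frac{\Pi_{jj}}{(1-K^{-2})y}+\frac{1-\Pi_{jj}}{5y}.\]
Thus $\Pi_{jj}\ge0.9$ on this event, and $\pi_j\ge\frac34$.
\end{proof}

\subsubsection{Conclusion}

Take $a'\sim b'$ from Lemma \ref{match}. Lemma \ref{close}, applied to $a',a$, gives $a^-\prec a\prec a^+$ with $a^\pm\sim a'\sim b'$. By Lemma \ref{GT}, there is $s=P\sigma\ge\tau$ with $\delta_s(a^\pm,b')\le\frac15$.

Let $G$ be invariant, convex and $1$-Lipschitz, and put $F(\theta)=\E G(\theta+s\epsilon)$. Then $F$ is Schur-convex, so Lemma \ref{elem}(a) gives
\[F(a)-s\le F(a^+)-s\le F(b')\le F(a^-)+s\le F(a)+s.\]
Next, write $F(\theta)=\E G_1(\theta+\sigma\epsilon)$, where $G_1$ is $G$ smoothed at level $\sqrt{s^2-\sigma^2}$. The function $G_1$ is again invariant, convex and $1$-Lipschitz. Lemma \ref{elem}(b) and \eqref{cover} give $|F(a)-F(b)|\le3K^2\sigma$.

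So $b',b$ satisfy \eqref{cv}, and they are balanced by Lemma \ref{bal}. Lemma \ref{close} now gives $b^+\succ b$ with $b'\sim b^+$. Therefore $a^-\sim b^+$. \qed

\subsection{Proofs for Sections \ref{s:formula} and \ref{s:mono}}

Let $c$ be the constant of Proposition \ref{key}, and take $c_1=c+2$. We have three implications.
\begin{itemize}
\item (G) at $t$ implies (G) at every $t'\ge t$. By Lemma \ref{GT}, it also implies (T) at every $t'\ge10Kt$.
\item (T) at $t$ implies (E) at $t$. Apply Lemma \ref{elem}(a) to $G=\langle e,\lambda(\cdot)\rangle$ for unit vectors $e$.
\item If a pair in $\Theta_0\times\Theta_1$ satisfies (E) at $t$, then some pair in $\Theta_0\times\Theta_1$ satisfies (G) at $K^ct$. This follows from Proposition \ref{key}, monotonicity and $|\cdot|_\star\le\|\cdot\|$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{mono}]
(i) In each of the three senses, these implications produce a pair in $\Theta_0\times\Theta_1$ with $\delta_\sigma\le\frac15$. The two orbits lie in $\Theta_0$ and $\Theta_1$, so every test has total error at least $\frac45$.

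(ii) Suppose that $\mathcal S(X)$ meets both $\Theta_0$ and $\Theta_1$. Proposition \ref{key} then gives a pair in $\Theta_0\times\Theta_1$ that is $(L\sigma)$-close in all three senses, contrary to the assumption. So the test is correct whenever $\mu\in\mathcal S(X)$. Each of the two errors is therefore at most $\eta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The function $\dist(\cdot,\C)$ is invariant and convex, so the hypotheses in \eqref{TP} form a monotone pair. Apply Theorem \ref{mono}(i) for $\rho<\omega_\C(\sigma/L)$, and Theorem \ref{mono}(ii) for $\rho>\omega_\C(L\sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{est}]
On the event $\mu\in\mathcal S(X)$, this open set also contains $\hat\mu$. Suppose that $a,b\in\mathcal S(X)$ satisfy $F(b)-F(a)>2r$ for some $r>r^*(F,L\sigma)$. Proposition \ref{key} gives $a^-,b^+$ with $F(b^+)-F(a^-)>2r$ and $\delta_{L\sigma}(a^-,b^+)\le\frac15$. An estimator with accuracy $r$ would separate these two orbits with total error at most $\frac23<\frac45$, which is impossible.
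\end{proof}

\subsection{Proofs for Sections \ref{s:rates} and \ref{s:disc}}

Here $C$ and $P$ may depend on $p$. Put $\Lambda=\sigma\kappa(d)$, so that $\sqrt d\,\Lambda=\sigma\sqrt D$. The two-point bound always gives $\rho^*(\C)\ge\sigma/C$. This proves the lower bounds of Section \ref{s:rates} when $d<4(K+1)$ or $p>K+1$, since then $D\le P$. We exclude these cases below.

For $2\le k\le K+1$, choose a multiple $m$ of $k$ in $[d/4,d/2]$. Let $\theta(\alpha)$, for $\alpha\in[0,\pi]$, consist of $m/k$ copies of the points
\[r\cos\frac{\alpha+2\pi l}k,\qquad l=0,\dots,k-1,\]
together with $d-m$ fixed coordinates. The power sums of order less than $k$ do not depend on $\alpha$. So Lemma \ref{grad} with $q=k-1$ gives, for $r\le\Lambda/(8K)$,
\begin{equation}\label{cheb}
\delta_\sigma(\theta(\alpha),\theta(\alpha'))\le\sqrt D\,(4Kr/\Lambda)^k.
\end{equation}
For $k=K+1$, which is even, this is at most $\frac15$.

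\begin{proof}[Proof of Theorem \ref{psd}]
The upper bound is \cite[Theorem 3.3]{BCG}. For the lower bound, take $k=K+1$ and $r=\Lambda/(8K)$, with the fixed coordinates equal to zero. Add $r\cos(\pi/k)$ to all coordinates. Then $\theta(\pi)\in\C$, while
\[\dist(\theta(0),\C)\ge\sqrt{m/k}\;r\,(1-\cos(\pi/k))\ge\sigma\sqrt D/P.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{balls}]
Let $\Phi(\mu)=\|\lambda(\mu)\|_p^p$. Then $\C=\{\Phi\le d(t\Lambda)^p\}$ and $\|\nabla\Phi\|=p\|\lambda\|_{2p-2}^{p-1}$. Also, $\C$ lies in the Euclidean ball of radius $t\sigma\sqrt D$.

\emph{Lower bound.} Since $0\in\C$, the signal detection bound \cite{Bar} gives $\rho^*(\C)\ge\sigma D^{1/4}/C-t\sigma\sqrt D$. It therefore suffices to prove
\[\rho^*(\C)\ge\sigma\min(t\sqrt D,\gamma_pt^{1-p})/P.\]
For non-even $p$, take $k=K+1$ and $r=\Lambda\min(t,1/(8K))$. For even $p$, take $k=p$ and $r=\Lambda\min(t,D^{-1/(2p)}/(20K))$. In both cases \eqref{cheb} is at most $\frac15$.

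The $k$-th Fourier coefficient of $|\cos|^p$ is
\[\frac{\Gamma(p+1)}{2^p\,\Gamma(1+\frac{p+k}2)\,\Gamma(1+\frac{p-k}2)},\]
and in both cases its modulus is at least $k^{-p-1}/C$. The first Fourier coefficient of the even periodic function $\alpha\mapsto\Phi(\theta(\alpha))$ is $mr^p$ times this number. So there are points $a,b$ on the curve with $\Phi(b)-\Phi(a)\ge dr^p/P$.

Give the fixed coordinates the common value in $[0,2t\Lambda]$ for which $\Phi(a)=d(t\Lambda)^p$. By convexity,
\[\dist(b,\C)\ge\frac{\Phi(b)-\Phi(a)}{\|\nabla\Phi(b)\|}\ge\frac{\sqrt d\,r^p}{P(t\Lambda)^{p-1}}.\]
Inserting $r$ gives the claim.

\emph{Upper bound.} By Theorem \ref{mono}, it suffices to bound $\dist(b,\C)$ for sorted $a,b$ with $a\in\C$ and $\delta_s(a,b)\le\frac15$, where $s=L\sigma$. By (E) we have $\|a-b\|_\infty\le P\Lambda$.

Fix an integer $q>p$, and consider the finite difference
\[\sum_{j=0}^q(-1)^j\binom qj\Phi(\mu+jV).\]
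It vanishes for even $p$. For $2l<p<2l+2$ it is at most $Cd\|\lambda(V)\|_\infty^p$ in modulus. To see this, write
\[|x|^p=c_p\int_0^\infty\frac{x^{2l+2}}{x^2+y^2}\,y^{p-2l-1}\,dy.\]
Up to sign and a polynomial of degree $2l$ in $x$, the integrand is $y^p\,\Im(x-iy)^{-1}$. The $q$-th difference of $\tr(\mu+jV-iy)^{-1}$ is at most $C(d/y)\min(1,\|\lambda(V)\|_\infty/y)^q$. Integrating over $y$ gives the bound.

Take $V=s\epsilon$. For $j\ge1$, apply Lemma \ref{elem}(a) and Poincar\'e's inequality to $\Phi$ smoothed at level $s\sqrt{j^2-1}$. This bounds $|\E\Phi(a+js\epsilon)-\E\Phi(b+js\epsilon)|$, and we obtain
\begin{equation}\label{Phi}
\Phi(b)-\Phi(a)\le P\sigma\big(\|b\|_{2p-2}^{p-1}+\gamma_p\sqrt d\,\Lambda^{p-1}\big).
\end{equation}
The case $p=2$ of \eqref{Phi} gives $\|b\|\le\|a\|+P\sigma D^{1/4}$. Hence $\dist(b,\C)\le P\sigma(D^{1/4}+t\sqrt D)$.

For the other bound, follow the direction of $-\nabla\Phi$ from $b$ at unit speed until $\C$ is reached. Let $x_0=2^pP\sigma$, with $P$ from \eqref{Phi}. If $\|b\|_{2p-2}\ge2x_0$, this norm does not fall below half its initial value during time $x_0$. So in that time $\Phi$ decreases by at least the first term of \eqref{Phi}. If $\|b\|_{2p-2}<2x_0$, the first term is at most $P$ times the second. Outside $\C$ we always have $\|\nabla\Phi\|\ge\sqrt d\,(t\Lambda)^{p-1}$. Therefore $\dist(b,\C)\le P\sigma(1+\gamma_pt^{1-p})$.
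\end{proof}

\begin{proof}[Proof of Theorem \ref{curv}]
Take $k=K+1$ and $r=\sigma/(8K)$. On $[-r,r]$ put
\[f(x)=r^2k^{-4}\big(\Ch_k(x/r)-\Ch_k(0)\big).\]
Extend $f$ to an even $C^2$ function with $|f''|\le1$. Let
\[\Phi(\mu)=\sum_i\big(\mu_i^2/2+\varepsilon f(\mu_i)\big),\qquad\C=\{\Phi\le d\sigma^2/2\}.\]
The Hessian of $\Phi$ has its eigenvalues in $[1-\varepsilon,1+\varepsilon]$, and $\Phi$ and $\nabla\Phi$ vanish at the origin. So on $\partial\C$ we have $\|\nabla\Phi\|=(1+O(\varepsilon))\sigma\sqrt d$. This gives the stated radii of curvature.

Choose the fixed coordinates so that $\theta(\pi)\in\partial\C$. Along the curve the Euclidean norm is constant, and $\Ch_k(\theta_i/r)=\cos\alpha$ on the moving coordinates. Hence $\Phi(\theta(0))-\Phi(\theta(\pi))=2\varepsilon mr^2k^{-4}$. Since $\|\nabla\Phi(\theta(0))\|\le C\sigma\sqrt d$, convexity gives $\dist(\theta(0),\C)\ge\varepsilon\sigma\sqrt d/P$. The claim follows from \eqref{cheb}.
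\end{proof}

\begin{thebibliography}{99}\small
\bibitem{ADOS} J. Acharya, H. Das, A. Orlitsky and A. T. Suresh. A unified maximum likelihood approach for estimating symmetric properties of discrete distributions. \emph{ICML} (2017).
\bibitem{BBP} J. Baik, G. Ben Arous and S. P\'ech\'e. Phase transition of the largest eigenvalue for nonnull complex sample covariance matrices. \emph{Ann. Probab.} 33 (2005).
\bibitem{Bar} Y. Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli} 8 (2002).
\bibitem{BCG} G. Blanchard, A. Carpentier and M. Gutzeit. Minimax Euclidean separation rates for testing convex hypotheses in $\R^d$. arXiv:1702.03760.
\bibitem{CL} T. T. Cai and M. G. Low. Testing composite hypotheses, Hermite polynomials and optimal estimation of a nonsmooth functional. \emph{Ann. Statist.} 39 (2011).
\bibitem{DL} D. L. Donoho and R. C. Liu. Geometrizing rates of convergence, II. \emph{Ann. Statist.} 19 (1991).
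\bibitem{GP} G. Gayraud and C. Pouet. Adaptive minimax testing in the discrete regression scheme. \emph{Probab. Theory Related Fields} 133 (2005).
\bibitem{GS} V. S. Grinberg and S. V. Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.} 14 (1980).
\bibitem{Han} Y. Han. On the high accuracy limitation of adaptive property estimation. \emph{AISTATS} (2021).
\bibitem{HJW} Y. Han, J. Jiao and T. Weissman. Local moment matching: a unified methodology for symmetric functional estimation and distribution estimation under Wasserstein distance. \emph{COLT} (2018).
\bibitem{HN} Y. Han and J. Niles-Weed. Approximate independence of permutation mixtures. arXiv:2408.09341.
\bibitem{HL} J. Huang and B. Landon. Rigidity and a mesoscopic central limit theorem for Dyson Brownian motion for general $\beta$ and potentials. \emph{Probab. Theory Related Fields} 175 (2019).
\bibitem{Ing} Yu. I. Ingster. On testing a hypothesis which is close to a simple hypothesis. \emph{Theory Probab. Appl.} 45 (2001).
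\bibitem{JN} A. Juditsky and A. Nemirovski. On nonparametric tests of positivity/monotonicity/convexity. \emph{Ann. Statist.} 30 (2002).
\bibitem{KMWB} L. Kania, T. Manole, L. Wasserman and S. Balakrishnan. Testing imprecise hypotheses. arXiv:2510.20717.
\bibitem{LW} O. Ledoit and M. Wolf. Spectrum estimation: a unified framework for covariance matrix estimation and PCA in large dimensions. \emph{J. Multivariate Anal.} 139 (2015).
\bibitem{LJ} G. J. Lee and S. Jo. Fidelity estimation to a known quantum state is nearly quadratic in the smaller rank. arXiv:2608.01770.
\bibitem{LNS} O. Lepski, A. Nemirovski and V. Spokoiny. On estimation of the $L_r$ norm of a regression function. \emph{Probab. Theory Related Fields} 113 (1999).
\bibitem{MOA} A. W. Marshall, I. Olkin and B. C. Arnold. \emph{Inequalities: Theory of Majorization and Its Applications}, 2nd ed. Springer (2011).
\bibitem{PW} Y. Polyanskiy and Y. Wu. Dualizing Le Cam's method for functional estimation, with applications to estimating the unseens. arXiv:1902.05616.
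\bibitem{SW} P. von Soosten and S. Warzel. Non-ergodic delocalization in the Rosenzweig--Porter model. \emph{Lett. Math. Phys.} 109 (2019).
\bibitem{TV} S. Th\'epaut and N. Verzelen. Optimal estimation of Schatten norms of a rectangular matrix. arXiv:2111.13551.
\bibitem{Val} P. Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.} 40 (2011).
\bibitem{WWG} Y. Wei, M. J. Wainwright and A. Guntuboyina. The geometry of hypothesis testing over convex cones: generalized likelihood tests and minimax radii. arXiv:1703.06810.
\bibitem{Yang} L. F. Yang. Near-optimal bounds for sketching the Schatten norms. arXiv:2608.22247.
\end{thebibliography}

\end{document}
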